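\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nd}[1]{\|#1\|_{N,\mathrm{d}}}
\newcommand{\nc}[1]{\|#1\|_{N,\mathrm{c}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof that the maximum of the\\ four-dimensional membrane model converges}
\author{Claude}
\date{Autonomous unpublished manuscript}
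\maketitle

\begin{abstract}
We give a short proof of Schweiger's theorem that the recentred maximum of the membrane model on a box in $\Z^4$ converges in law to a randomly shifted Gumbel variable. As in the original proof, the task is to check the covariance conditions of Ding, Roy and Zeitouni. We obtain them from an exact identity, which splits the Green's function into an explicit part of finite range and the covariance of two local averages of the field. The argument uses only elementary Fourier analysis and a one-dimensional Poincar\'e inequality. It needs no elliptic regularity theory and no pointwise information on the continuous Green's function.
\end{abstract}

\section{Introduction}

\subsection{The membrane model}

Let $Q_N=[0,N]^4$ and $V_N=Q_N\cap\Z^4$, and write
\[\Delta_1u(x)=\sum_{i=1}^4\big(u(x+e_i)-2u(x)+u(x-e_i)\big)\]
for the discrete Laplacian. The membrane model on $V_N$ is the centred Gaussian field $\psi_N$ with law
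\[\PP_N(\mathrm{d}\psi)\propto\exp\Big(-\frac12\sum_{x\in\Z^4}|\Delta_1\psi_x|^2\Big)\prod_{x\in V_N}\mathrm{d}\psi_x\prod_{x\notin V_N}\delta_0(\mathrm{d}\psi_x)\,.\]
We are interested in its maximum $M_N=\max_{x\in V_N}\psi_{N,x}$.

The model can be defined in any dimension. Below dimension four the rescaled field has a continuous limit, which determines the limit of the maximum \cite{CD09,CDH19}. Above dimension four the maximum behaves like that of independent variables \cite{CCH16}. In dimension four the correlations are logarithmic, as for the planar Gaussian free field, whose maximum was treated in \cite{BDZ16}. Here Kurt \cite{Kur09} found the leading order of $M_N$, and Schweiger proved the following result.

\begin{theorem}[{\cite[Theorem 1.1]{Sch20}}]\label{t:max}
Let $m_N=\frac1\pi\log N-\frac{3}{16\pi}\log\log N$. The random variables
\[\ZZ_N=\sqrt8\sum_{x\in V_N}(\log N-\pi\psi_{N,x})\,e^{-8(\log N-\pi\psi_{N,x})}\]
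converge in law to a positive random variable $\ZZ$. Moreover $M_N-m_N$ converges in law, and there is a constant $\gamma^*>0$ such that
\[\lim_{N\to\infty}\PP(M_N-m_N\le t)=\E\exp\big(-\gamma^*\ZZ e^{-8\pi t}\big)\qquad\text{for all }t\in\R\,.\]
\end{theorem}

The intermediate level sets \cite{LL22} and the extremal process \cite{GLZ25} have since been studied as well. The purpose of this paper is to give a simpler proof of Theorem \ref{t:max} and of the covariance estimates behind it.

\subsection{Log-correlated fields}

Like \cite{Sch20}, we start from the criterion of Ding, Roy and Zeitouni, which we state in dimension four. It is the only non-elementary result that we use. Let $\mathcal D=\{(X,Y)\colon X,Y\in(0,1)^4,\ X\ne Y\}$ and $\log_+=\max(\log,0)$.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{DRZ17}}]\label{t:drz}
For each $n$ let $\varphi=\varphi^{(n)}$ be a centred Gaussian field on $U_n=\{0,\dots,n-1\}^4$. Suppose that the following conditions hold.
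\begin{enumerate}[label=(A.\arabic*),start=0]
\item\label{A0} There is $\alpha>0$ such that, for all $n$ and $x,y\in U_n$, we have $\Var\varphi_x\le\log n+\alpha$ and
\[\E(\varphi_x-\varphi_y)^2+|\Var\varphi_x-\Var\varphi_y|\le2\log_+|x-y|+4\alpha\,.\]
\item\label{A1} For each $\delta>0$, the quantity $\Cov(\varphi_x,\varphi_y)-\log n+\log_+|x-y|$ is bounded uniformly in $n$ and in $x,y\in U_n$ at distance at least $\delta n$ from $\Z^4\setminus U_n$.
\item\label{A2} There are a continuous $f\colon(0,1)^4\to\R$ and a function $g\colon\Z^4\times\Z^4\to\R$ such that, for all $\delta,L>0$,
\[\Cov(\varphi_{nX+u},\varphi_{nX+v})-\log n-f(X)-g(u,v)\to0\qquad(n\to\infty)\]
uniformly in $X\in[\delta,1-\delta]^4\cap\frac1n\Z^4$ and $u,v\in[0,L]^4\cap\Z^4$.
\item\label{A3} There is a continuous $h\colon\mathcal D\to\R$ such that, for all $\delta,L>0$,
\[\Cov(\varphi_{nX},\varphi_{nY})-h(X,Y)\to0\qquad(n\to\infty)\]
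uniformly in $X,Y\in[\delta,1-\delta]^4\cap\frac1n\Z^4$ with $|X-Y|\ge1/L$.
\end{enumerate}
Then $\tilde\ZZ_n=\sum_{x\in U_n}(\sqrt8\log n-\varphi_x)e^{-\sqrt8(\sqrt8\log n-\varphi_x)}$ converges in law to a positive random variable $\ZZ$. Moreover $\max_{U_n}\varphi-\sqrt8\log n+\frac{3}{2\sqrt8}\log\log n$ converges in law, and the limit has distribution function $t\mapsto\E\exp(-\gamma^*\ZZ e^{-\sqrt8t})$ for some constant $\gamma^*>0$.
\end{theorem}

Let $G_N(x,y)=\E\psi_{N,x}\psi_{N,y}$ and $\lambda=\sqrt8\pi$. Put $d_N(x)=\dist(x,\partial Q_N)$ and $d=d_1$. The conditions above will follow for $\lambda\psi_N$ from the next theorem.

\begin{theorem}\label{t:green}
There are continuous functions $f_1\colon(0,1)^4\to\R$ and $f_3\colon\mathcal D\to\R$, a function $f_2\colon\Z^4\to\R$ and a constant $C$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{i} For all $N\ge1$ and $x,y\in V_N$,
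\[\left|\lambda^2G_N(x,y)-\log\left(2+\frac{\max(d_N(x),d_N(y))}{1+|x-y|}\right)\right|\le C\,.\]
\item\label{ii} For all $L,\varepsilon>0$ there is $R$ such that, whenever $x\in V_N$, $d_N(x)\ge R$ and $u,v\in[0,L]^4\cap\Z^4$,
\[\left|\lambda^2G_N(x+u,x+v)-\log N-f_1(x/N)-f_2(u-v)\right|<\varepsilon\,.\]
\item\label{iii} For all $L,\varepsilon>0$ there is $R$ such that, whenever $x,y\in V_N$, $\min(d_N(x),d_N(y))\ge R$ and $|x-y|\ge N/L$,
\[\left|\lambda^2G_N(x,y)-f_3(x/N,y/N)\right|<\varepsilon\,.\]
\end{enumerate}
\end{theorem}

This also recovers the main technical result of \cite{Sch20}, Theorem 1.4 there. Part \ref{i} is its statement (A.1'), and implies its statement (A.0') by \eqref{e:A0} below. Parts \ref{ii} and \ref{iii} are its statements (A.2') and (A.3'), with the required distance to the boundary lowered from a power of $\log N$ to a constant independent of $N$.

\subsection{Green's function estimates}

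The covariance $G_N$ is the Green's function of $\Delta_1^2$ with zero values outside $V_N$. This problem has no maximum principle. Kurt \cite{Kur09} and Cipriani \cite{Cip13} compared it with an iterated Poisson problem, and obtained interior estimates with a bounded error. M\"uller and Schweiger \cite{MS19} used a compactness argument to get bounds up to the boundary in dimensions two and three. Neither approach gives the vanishing errors in \ref{A2} and \ref{A3}.

The proof in \cite{Sch20} subtracts a cut-off fundamental solution from $G_N$ and compares the remainder with its continuous counterpart in a discrete $W^{2,2}$-norm. In dimension four this norm controls point values only up to a diverging factor, so a rate of convergence is needed. The rate comes from an error estimate for finite difference schemes, together with $W^{2+\kappa,2}$-regularity for the Bilaplacian on the cube. The proof also requires pointwise estimates for the continuous Green's function and Mangad's expansion \cite{Man67} of the lattice fundamental solution.

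We avoid these ingredients by removing the singularity in \emph{both} variables. We construct explicit functions $S_r$ and $\mu_r$, supported in a ball of radius $6r$, such that $\Delta_1^2S_r=\delta_0-\mu_r$ and $|\mu_r|\le Cr^{-4}$. Let $S_{x,r}$ and $\mu_{x,r}$ be their translates to $x$. As long as the supports lie in $V_N$, we have
\begin{equation}\label{e:split}
G_N(x,y)=S_r(x-y)+(\mu_{x,r},S_{y,s})+(\mu_{x,r},G_N\mu_{y,s})\,.
\end{equation}
The first two terms are explicit Fourier integrals that do not involve the box. In the third, $G_N$ appears only as a quadratic form, so energy estimates suffice and no rate is needed. If $r$ and $s$ are comparable to the distances of $x$ and $y$ from the boundary, this term is bounded by a Poincar\'e inequality. Its limit is found by trapping it between two nearly equal continuous quantities.

Several ideas here are borrowed. Removing the singularity at the scale of the distance to the boundary, and then applying a Poincar\'e inequality, is taken from \cite{Sch20}. Producing kernels of finite range from Chebyshev polynomials in the Laplacian is Bauerschmidt's method \cite{Bau13} for finite range decompositions \cite{BGM04}. Two-sided comparison of discrete and continuous variational problems by averaging and interpolation is classical for eigenvalues; see Weinberger \cite{Wei58} and, for the clamped plate, Kuttler \cite{Kut70}. Convergence of averages of the membrane model against fixed test functions was shown by another method in \cite{CDH19}.

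Section \ref{s:prelim} contains the energy estimates, Section \ref{s:kernel} constructs $S_r$ and $\mu_r$, and Section \ref{s:proof} combines the two.

\subsection{Notation}

Constants $C$ are absolute and may change from line to line, while $C_K$ may depend on $K$. We write $B_r(x)$ for the Euclidean ball, $\Delta$ for the continuous Laplacian, and $(f,g)=\int_{\R^4}fg$.

A function on $\Z^4$ is identified with the step function on $\R^4$ that is constant on each cell $z+[-\frac12,\frac12)^4$, $z\in\Z^4$. For such \emph{lattice functions}, $(f,g)$ and $\|f\|_2$ are the usual $\ell^2$ quantities. The formula for $\Delta_1$ makes sense on all of $L^2(\R^4)$, where $-\Delta_1$ is the Fourier multiplier
\[\omega(\xi)=\sum_{i=1}^44\sin^2(\xi_i/2)\le\min(16,|\xi|^2)\,.\]
On $\T=[-\pi,\pi]^4$ we have $\omega(\xi)\ge\frac4{\pi^2}|\xi|^2$ and $\omega(\xi)=|\xi|^2+O(|\xi|^4)$.

\section{Preliminaries}\label{s:prelim}

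Let $\HH_N$ be the space of lattice functions that vanish outside $V_N$. Let $\WW_N$ be the space of functions in $W^{2,2}(\R^4)$ that vanish outside $Q_N$. For $f\in L^2(\R^4)$ define the discrete and continuous dual seminorms
\begin{align*}
\nd f&=\sup\{(f,u)\colon u\in\HH_N,\ \|\Delta_1u\|_2\le1\}\,,\\
\nc f&=\sup\{(f,w)\colon w\in\WW_N,\ \|\Delta w\|_2\le1\}\,.
\end{align*}
On $V_N\times V_N$, the matrix $G_N$ is the inverse of the matrix of the quadratic form $\|\Delta_1u\|_2^2$, and elsewhere it is zero. Hence for all $u\in\HH_N$ and all lattice functions $\nu\in L^2$,
\begin{equation}\label{e:inverse}
G_N\Delta_1^2u=u\qquad\text{and}\qquad(\nu,G_N\nu)=\nd\nu^2\,.
\end{equation}

\subsection{A Poincar\'e inequality}

The boundary condition makes both seminorms small for functions supported near a face of the cube.

\begin{lemma}\label{l:poincare}
Let $b\ge1$, and let $f\in L^2(\R^4)$ be supported within distance $b$ of a hyperplane containing a face of $Q_N$. Then $\nd f+\nc f\le Cb^2\|f\|_2$. In particular, if $r\ge1$, $x\in V_N$, $d_N(x)\le Kr$, and $f$ vanishes outside $B_{20r}(x)$, then
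\begin{equation}\label{e:bump}
\nd f+\nc f\le C_K\,r^4\|f\|_\infty\,.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry we may take the hyperplane to be $\{p_1=0\}$. Let $w\in\HH_N$ or $w\in\WW_N$, and put $Dw(p)=w(p+e_1)-2w(p)+w(p-e_1)$. Since $w$ vanishes for $p_1<-\frac12$, summation by parts gives
\[w(p)=\sum_{1\le k\le b+2}k\,Dw(p-ke_1)\qquad\text{for a.e.\ $p$ with }p_1\le b\,.\]
Thus $|(f,w)|\le(b+2)^2\|f\|_2\|Dw\|_2$. As $4\sin^2(\xi_1/2)\le\omega(\xi)\le|\xi|^2$, Plancherel's theorem gives $\|Dw\|_2\le\|\Delta_1w\|_2$, and also $\|\Delta_1w\|_2\le\|\Delta w\|_2$ if $w\in\WW_N$. This proves the first claim. For \eqref{e:bump}, take $b=(K+20)r$ and use $\|f\|_2\le Cr^2\|f\|_\infty$.
\end{proof}

The seminorm $\nc\cdot$ is dual to an inner product norm. So $\nc f^2=\Gamma_N(f,f)$ for a symmetric, positive semidefinite bilinear form $\Gamma_N$. It only sees the restriction of $f$ to $Q_N$, so it is bounded on $L^2(\R^4)$ by Lemma \ref{l:poincare}. In dimension four $\|\Delta w\|_2$ is invariant under dilations, and therefore
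\begin{equation}\label{e:scaling}
\Gamma_N(f,g)=\Gamma_1\big(N^4f(N\,\cdot),N^4g(N\,\cdot)\big)\,.
\end{equation}
We need nothing else about the continuous problem.

\subsection{Averaging and interpolation}

Next we compare the two seminorms. Let $\beta(p)=\prod_{i=1}^4\max(1-|p_i|,0)$, which has integral one. Let $Tp=(1+\frac3N)p-\frac32(1,1,1,1)$ be the dilation that maps $Q_N$ onto $[-\frac32,N+\frac32]^4$. Define the smoothing operator
\[Af(p')=\int_{\R^4}f(p)\,\beta(Tp-p')\ud p\,.\]

\begin{lemma}\label{l:compare}
For every lattice function $\nu\in L^2(\R^4)$ and every $f\in L^2(\R^4)$,
\[\nc\nu\le\nd\nu\qquad\text{and}\qquad\nd{Af}\le\nc f\,.\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto lattice functions, that is, averaging over cells. It commutes with $\Delta_1$. If $w\in\WW_N$, then $\Pi w\in\HH_N$, $(\nu,\Pi w)=(\nu,w)$, and
\[\|\Delta_1\Pi w\|_2\le\|\Delta_1w\|_2\le\|\Delta w\|_2\,.\]
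This gives the first inequality.

For the second, note that $\hat\beta(\xi)=\prod_i\big(\frac{\sin(\xi_i/2)}{\xi_i/2}\big)^2$. So $0\le\xi_i^2\hat\beta(\xi)\le4\sin^2(\xi_i/2)$ for each $i$, and hence $|\xi|^2\hat\beta(\xi)\le\omega(\xi)$. If $u\in\HH_N$, it follows that $u*\beta\in W^{2,2}(\R^4)$ and $\|\Delta(u*\beta)\|_2\le\|\Delta_1u\|_2$. Also $u*\beta$ vanishes outside $TQ_N$. By dilation invariance, $w=(u*\beta)\circ T$ belongs to $\WW_N$ and satisfies $\|\Delta w\|_2\le\|\Delta_1u\|_2$. Finally, $(Af,u)=(f,w)$.
\end{proof}

\section{A Green's function of finite range}\label{s:kernel}

\subsection{Construction}

Define $\theta=\theta(\xi)\in[0,\frac\pi2]$ by $\omega=16\sin^2\theta$. For real $r\ge1$ put $\ell=\lfloor r\rfloor$, and consider the Fej\'er kernel
\[F_r=\left(\frac{\sin\ell\theta}{\ell\sin\theta}\right)^2=\frac1{\ell^2}\sum_{j,k=1}^\ell\cos\big(2(j-k)\theta\big)\,.\]
It is a polynomial of degree $\ell-1$ in $\cos2\theta=1-\omega/8$, and it equals $1$ at $\omega=0$. The two expressions show that $0\le F_r\le\min(1,16/(\ell^2\omega))$ and $1-F_r\le2\ell^2\theta^2\le Cr^2\omega$. Set
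\[q_r=1-(1-F_r^3)^2\,.\]
The square makes $1-q_r$ divisible by $\omega^2$, and the cube provides integrable decay. More precisely, $q_r$ and $(1-q_r)/\omega^2$ are polynomials in $\omega$ of degree at most $6(\ell-1)$, and on $\T$ we have
\begin{equation}\label{e:q}
0\le q_r(\xi)\le\frac{C}{(1+r|\xi|)^6}\,,\qquad0\le\frac{1-q_r(\xi)}{\omega(\xi)^2}\le Cr^4\,.
\end{equation}
For fixed $\zeta\ne0$ and $r\to\infty$ we have $r^2\omega(\zeta/r)\to|\zeta|^2$ and $\ell\theta(\zeta/r)\to|\zeta|/4$. Hence $q_r(\zeta/r)$ converges to a limit $q(\zeta)$, which is integrable by \eqref{e:q}. For $z\in\Z^4$ and $p\in\R^4$ define
\begin{gather*}
S_r(z)=\int_\T\frac{1-q_r(\xi)}{\omega(\xi)^2}\cos(z\cdot\xi)\frac{\mathrm d\xi}{(2\pi)^4}\,,\qquad
\mu_r(z)=\int_\T q_r(\xi)\cos(z\cdot\xi)\frac{\mathrm d\xi}{(2\pi)^4}\,,\\
\rho(p)=\int_{\R^4}q(\zeta)\cos(p\cdot\zeta)\frac{\mathrm d\zeta}{(2\pi)^4}\,.
\end{gather*}
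We write $S_{x,r}=S_r(\cdot-x)$ and $\mu_{x,r}=\mu_r(\cdot-x)$ for $x\in\Z^4$. We also put $\rho_{x,r}=r^{-4}\rho((\cdot-x)/r)$ for any $x\in\R^4$ and $r>0$.

\begin{lemma}\label{l:mu}
We have $\Delta_1^2S_r=\delta_0-\mu_r$ and $\|\mu_r\|_\infty\le Cr^{-4}$. Both $S_r$ and $\mu_r$ vanish at all $z\in\Z^4$ with $|z|>6(r-1)$. The function $\rho$ is uniformly continuous and vanishes outside $B_6(0)$, and
\begin{equation}\label{e:mulimit}
r^4\|\mu_{x,r}-\rho_{x,r}\|_\infty\to0\qquad\text{as }r\to\infty\,.
\end{equation}
\end{lemma}

\begin{proof}
The identity follows from the definitions, and the bound from \eqref{e:q}. The functions $S_r$ and $\mu_r$ are obtained by applying polynomials in $\Delta_1$ of degree at most $6(r-1)$ to $\delta_0$, which gives their supports. Since $q$ is integrable, $\rho$ is uniformly continuous. Substituting $\xi=\zeta/r$ and using dominated convergence, we find
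\[\sup_{z\in\Z^4}|r^4\mu_r(z)-\rho(z/r)|\le\int_{\R^4}\big|\one_{r\T}(\zeta)q_r(\zeta/r)-q(\zeta)\big|\ud\zeta\to0\,.\]
Together with uniform continuity this proves \eqref{e:mulimit}. The support of $\rho$ is then inherited from that of $\mu_r$.
\end{proof}

\subsection{The logarithmic singularity}

We now estimate the two explicit terms in \eqref{e:split}.

\begin{lemma}\label{l:S}
For $1\le s\le r$ and $x,y\in\Z^4$ we have
\begin{equation}\label{e:Sbound}
\lambda^2\big(S_r(x-y)+(\mu_{x,r},S_{y,s})\big)=\log\left(1+\frac r{1+|x-y|}\right)+O(1)\,,
\end{equation}
with an absolute implied constant. Moreover, there is $f_2\colon\Z^4\to\R$ such that for fixed $x-y$,
\begin{equation}\label{e:Slimit}
\lambda^2\big(S_r(x-y)+(\mu_{x,r},S_{y,r})\big)-\log r\to f_2(x-y)\qquad\text{as }r\to\infty\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $z=x-y$. By Parseval's identity, $S_r(z)+(\mu_{x,r},S_{y,s})$ is the integral over $\T$, against $(2\pi)^{-4}\cos(z\cdot\xi)\ud\xi$, of
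\[\frac{1-q_r}{\omega^2}+q_r\frac{1-q_s}{\omega^2}
=\frac{\one_{1/r<|\xi|\le1}}{|\xi|^4}
+\one_{|\xi|>1/r}\left(\frac1{\omega^2}-\frac{\one_{|\xi|\le1}}{|\xi|^4}\right)
+\frac{\one_{|\xi|\le1/r}-q_r+q_r(1-q_s)}{\omega^2}\,.\]
We treat the three terms on the right in reverse order.

By \eqref{e:q} and $s\le r$, the third term is bounded in absolute value by $Cr^4(1+r|\xi|)^{-6}$. After the substitution $\xi=\zeta/r$, the integrand is therefore dominated by $C(1+|\zeta|)^{-6}$. If $s=r\to\infty$ with $z$ fixed, it also converges for every $\zeta\neq0$. The second term is dominated by $C|\xi|^{-2}$, which is integrable on $\T$, and it converges pointwise as $r\to\infty$. So the contributions of these two terms are uniformly bounded, and they converge in the setting of \eqref{e:Slimit}.

The unit sphere in $\R^4$ has area $2\pi^2=(2\pi)^4\lambda^{-2}$. In polar coordinates, the first term thus contributes $\lambda^{-2}I$, where
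\[I=\int_{1/r}^1J(t|z|)\frac{\mathrm dt}t\,,\qquad J(t)=\frac2\pi\int_{-1}^1\sqrt{1-\sigma^2}\cos(t\sigma)\ud\sigma\,.\]
Here $J(t)$ is the average of $\cos(t\xi_1)$ over the unit sphere. We have $|J(t)-1|\le t^2$, and $|J(t)|\le C/t$ by an integration by parts. The first bound shows that $I-\log r$ converges for fixed $z$, which proves \eqref{e:Slimit}. The two bounds together give $\int_0^\infty|J(t)-\one_{t\le1}|\frac{\mathrm dt}t<\infty$. Hence
\[I=\int_{1/r}^1\one_{t|z|\le1}\frac{\mathrm dt}t+O(1)=\log_+\frac r{\max(1,|z|)}+O(1)\,,\]
which proves \eqref{e:Sbound}.
\end{proof}

\section{Proof of the main theorems}\label{s:proof}

We first justify the splitting of $G_N$, and then determine the limit of its last term.

\begin{lemma}\label{l:split}
The identity \eqref{e:split} holds whenever $x,y\in V_N$ and $r,s\ge1$ satisfy $6(r-1)\le d_N(x)$ and $6(s-1)\le d_N(y)$.
\end{lemma}

\begin{proof}
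By Lemma \ref{l:mu}, $S_{x,r}$ and $S_{y,s}$ belong to $\HH_N$. So \eqref{e:inverse} gives
\[G_N\delta_x=S_{x,r}+G_N\mu_{x,r}\,,\qquad G_N\delta_y=S_{y,s}+G_N\mu_{y,s}\,.\]
Evaluate the first equation at $y$, and insert the second into $(G_N\mu_{x,r})(y)=(\mu_{x,r},G_N\delta_y)$.
\end{proof}

\begin{lemma}\label{l:coarse}
Fix $K$. As $\min(r,s)\to\infty$,
\[(\mu_{x,r},G_N\mu_{y,s})-\Gamma_N(\rho_{x,r},\rho_{y,s})\to0\,,\]
uniformly in $N$ and in $x,y\in V_N$ with $6r\le d_N(x)\le Kr$ and $6s\le d_N(y)\le Ks$.
\end{lemma}

\begin{proof}
We first check that $A$ hardly changes $\rho_{x,r}$. We have
\[A\rho_{x,r}(p')-\big(1+\tfrac3N\big)^{-4}\rho_{x,r}(p')=\int_{\R^4}\big(\rho_{x,r}(p)-\rho_{x,r}(p')\big)\beta(Tp-p')\ud p\,.\]
Where the integrand is nonzero, we have $|Tp-p'|_\infty\le1$, and $p$ or $p'$ lies in $B_{6r}(x)\subset Q_N$. If $p'\in Q_N$, then $Tp\in TQ_N$. So in both cases $p\in Q_N$, whence $|Tp-p|_\infty\le\frac32$ and $|p-p'|\le5$. It follows that $A\rho_{x,r}$ vanishes outside $B_{6r+5}(x)$. Since $\rho$ is uniformly continuous and $N\ge r$, it also follows that $r^4\|A\rho_{x,r}-\rho_{x,r}\|_\infty\to0$. The same holds for $\rho_{y,s}$.

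Now let $\nu=\mu_{x,r}\pm\mu_{y,s}$ and $f=\rho_{x,r}\pm\rho_{y,s}$, with the same sign in both. We apply \eqref{e:bump} separately near $x$ and near $y$. By \eqref{e:mulimit} and the previous paragraph, this gives
\[\nc f\le C_K\,,\qquad\nc{\nu-f}=o(1)\,,\qquad\nd{\nu-Af}=o(1)\,.\]
Lemma \ref{l:compare} then yields
\[\nc f-o(1)\le\nc\nu\le\nd\nu\le\nd{Af}+o(1)\le\nc f+o(1)\,.\]
Hence $(\nu,G_N\nu)=\Gamma_N(f,f)+o(1)$. Subtracting these relations for the two signs proves the lemma.
\end{proof}

Each part of Theorem \ref{t:green} now follows from a suitable choice of $r$ and $s$ in \eqref{e:split}.

\begin{proof}[Proof of Theorem \ref{t:green}]
\emph{Step 1: Proof of \ref{i}.}
By symmetry assume $d_N(y)\le d_N(x)$. Take $r=1+d_N(x)/6$ and $s=1+d_N(y)/6$, so that Lemma \ref{l:split} applies and $s\le r$. By the Cauchy--Schwarz inequality, \eqref{e:bump} with $K=6$, and Lemma \ref{l:mu},
\[|(\mu_{x,r},G_N\mu_{y,s})|\le\nd{\mu_{x,r}}\nd{\mu_{y,s}}\le C\,.\]
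So \eqref{e:split} and \eqref{e:Sbound} give $\lambda^2G_N(x,y)=\log\big(1+\frac r{1+|x-y|}\big)+O(1)$. This proves \ref{i}, because $1+\frac r{1+|x-y|}$ and $2+\frac{d_N(x)}{1+|x-y|}$ differ by a factor of at most $6$.

\medskip
\emph{Step 2: Proof of \ref{ii}.}
For $X\in(0,1)^4$ define
\[f_1(X)=\log\frac{d(X)}{12}+\lambda^2\Gamma_1\big(\rho_{X,d(X)/12},\rho_{X,d(X)/12}\big)\,.\]
This function is continuous, because $(X,t)\mapsto\rho_{X,t}$ is continuous with values in $L^2$ and $\Gamma_1$ is bounded on $L^2$.

Fix $L$ and take $r=s=d_N(x)/12$. All error terms below tend to zero as $d_N(x)\to\infty$, uniformly in $N,x,u,v$. Once $L\le6r$, the points $x+u$ and $x+v$ lie in $V_N$, at distance between $6r$ and $18r$ from $\partial Q_N$. Lemma \ref{l:split}, \eqref{e:Slimit} and Lemma \ref{l:coarse} give
\[\lambda^2G_N(x+u,x+v)=\log r+f_2(u-v)+\lambda^2\Gamma_N(\rho_{x+u,r},\rho_{x+v,r})+o(1)\,.\]
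By \eqref{e:bump} and the uniform continuity of $\rho$, we have $\nc{\rho_{x,r}}\le C$ and $\nc{\rho_{x+u,r}-\rho_{x,r}}=o(1)$, and likewise for $v$. We may therefore replace $\Gamma_N(\rho_{x+u,r},\rho_{x+v,r})$ by $\Gamma_N(\rho_{x,r},\rho_{x,r})$. Finally, \eqref{e:scaling} shows that
\[\log r+\lambda^2\Gamma_N(\rho_{x,r},\rho_{x,r})=\log N+f_1(x/N)\,.\]

\medskip
\emph{Step 3: Proof of \ref{iii}.}
For $(X,Y)\in\mathcal D$ define
\[f_3(X,Y)=\lambda^2\Gamma_1\big(\rho_{X,\,d(X)|X-Y|/12},\ \rho_{Y,\,d(Y)|X-Y|/12}\big)\,,\]
which is continuous for the same reason as $f_1$. Take
\[r=\frac{d_N(x)|x-y|}{12N}\,,\qquad s=\frac{d_N(y)|x-y|}{12N}\,.\]
Since $N/L\le|x-y|\le2N$, we have $6r\le d_N(x)\le12Lr$ and $6s\le d_N(y)\le12Ls$. In particular $r,s\ge R/(12L)$. Since $d_N\le N/2$, both $6r$ and $6s$ are at most $|x-y|/4$. So the first two terms in \eqref{e:split} vanish, by the support property in Lemma \ref{l:mu}. Lemma \ref{l:coarse} and \eqref{e:scaling} now give
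\[\lambda^2G_N(x,y)=\lambda^2\Gamma_N(\rho_{x,r},\rho_{y,s})+o(1)=f_3(x/N,y/N)+o(1)\]
as $R\to\infty$, uniformly in $N,x,y$.
\end{proof}

It remains to match these estimates with the hypotheses of Theorem \ref{t:drz}.

\begin{proof}[Proof of Theorem \ref{t:max}]
Put $n=N+1$, so that $U_n=V_N$, and let $\varphi=\lambda\psi_N$. For $a,t\ge0$ we have $2+a\le(1+t)(2+\frac a{1+t})$. Hence Theorem \ref{t:green}\ref{i} implies
\begin{equation}\label{e:A0}
\Var\varphi_x\le\log(2+d_N(x))+C\,,\qquad\Var\varphi_x-\Cov(\varphi_x,\varphi_y)\le\log(1+|x-y|)+C
\end{equation}
for all $x,y\in V_N$. This gives \ref{A0}, because
\[\E(\varphi_x-\varphi_y)^2+|\Var\varphi_x-\Var\varphi_y|=2\max(\Var\varphi_x,\Var\varphi_y)-2\Cov(\varphi_x,\varphi_y)\,.\]

The points considered in \ref{A1}, \ref{A2} and \ref{A3} satisfy $d_N\ge\delta n-1$. For such points, the argument of the logarithm in \ref{i} lies between $\frac{\delta n}{1+|x-y|}$ and $\frac{5n}{1+|x-y|}$, which gives \ref{A1}. Conditions \ref{A2} and \ref{A3} follow from \ref{ii} and \ref{iii}, with $f=f_1$, $g(u,v)=f_2(u-v)$ and $h=f_3$. Here we use that $n/N\to1$ and that $f_1$ and $f_3$ are uniformly continuous on compact sets.

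Theorem \ref{t:drz} therefore applies. Its centring equals $\lambda m_N+o(1)$, and $\sqrt8\lambda=8\pi$, so $M_N-m_N$ has the stated limit law. To pass from $\tilde\ZZ_n$ to $\ZZ_N$, write
\[\ZZ_N=\Big(\frac nN\Big)^8\Big(\tilde\ZZ_n-\sqrt8\,W_n\log\frac nN\Big)\,,\qquad W_n=n^{-8}\sum_{x\in V_N}e^{\sqrt8\varphi_x}\,.\]
By \eqref{e:A0}, $\E W_n=n^{-8}\sum_xe^{4\Var\varphi_x}\le C$. Thus $\ZZ_N$ converges in law to the same limit $\ZZ$ as $\tilde\ZZ_n$.
\end{proof}

\end{document}
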